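# One-bit quantization of bandlimited functions: exponent 0.41 with finite look-ahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded bandlimited function can be approximated by low-pass filtering a sequence of signs placed on a uniform grid, with $\lambda$ signs per Nyquist interval. The uniform error can decay like $2^{-r\lambda}$, and the best exponent $r$ is unknown. Metric entropy gives $r\le 1$, while the best published construction gives $r\approx0.102$. We prove that every $r<\frac14\log_2\pi=0.4128\ldots$ is attained, on the whole line and for all signals of small enough amplitude. The encoder works on blocks whose length does not depend on $\lambda$. Its existence is reduced to counting the solutions of a convolution equation that stay close to the integers. We count them with an entropy inequality for a singular inner function and with sparse parity checks coming from Euler's pentagonal series. The exact optimal exponent remains open.

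## I. Introduction

In one-bit quantization, a function $x$ with spectrum in $[-\frac12,\frac12]$ is represented by signs $q_i\in\{\pm1\}$. It is reconstructed as $\frac1\lambda\sum_iq_i\varphi(t-i/\lambda)$, where $\varphi$ is a fixed low-pass kernel. Let $r^*$ be the supremum of the $r$ such that, for some kernel and some $\mu>0$, all signals bounded by $\mu$ can be represented with uniform error $O(2^{-r\lambda})$.

Daubechies and DeVore [4] obtained superpolynomial accuracy with Sigma-Delta modulation. Güntürk [6] proved $r^*>0$, and Deift, Güntürk and Krahmer [5] reached $0.102$. In the other direction, comparing the number of sign sequences with covering numbers gives $r^*\le1$. Krahmer and Ward [8] refined this bound as a function of $\mu$, and singled out the gap that remains for small amplitudes. This paper is about that gap.

**Contribution 1 (accuracy of one-bit quantization).**

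*a) The exponent.* Our main result multiplies the best published exponent by four.

**Informal Theorem I.1 (see Theorem III.1).** It holds that $r^*\ge\frac14\log_2\pi>0.4128$.

The ratio between the two bounds on $r^*$ drops from about $9.8$ to less than $2.43$. We do not determine $r^*$. Also, unlike in [5], the admissible amplitude is not explicit.

*b) The encoder.* Sigma-Delta schemes choose one sign at a time. We choose a whole block at once.

**Informal Theorem I.2 (see Theorem III.2).** There is a word $q^*\in\{\pm1\}^n$ such that every small real perturbation of $q^*$ can be replaced by a binary word. The price is a filtered error, plus a much smaller perturbation of the following blocks.

**Contribution 2 (near-integer solutions of a convolution equation).** By Fourier duality, the obstructions to Informal Theorem I.2 are sequences that are annihilated by the noise-shaping filter and stay close to the integers. We control them by two results.

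**Informal Theorem I.3 (see Proposition IV.1 and Corollary V.1).** The entropy of a family of such sequences is essentially at most an explicit constant times its mean squared distance to the integers. Moreover, a sequence that leaves a neighbourhood of zero accumulates, within $\ell$ steps, a distance to the integers that grows like a power of $\ell$.

**Organization of the paper.** Section II fixes the setting. Section III deduces the main theorem from the block statement. Section IV gives the entropy inequality, Section V the parity checks, and Section VI the resulting count. Section VII lists open questions. The remaining proofs are in the appendices.

## II. Preliminaries

### A. Quantization setting

Fix $\lambda_0>1$ and a real Schwartz function $\varphi$ such that $\hat\varphi(\omega)=\int\varphi(t)e^{-2\pi i\omega t}dt$ equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-\frac{\lambda_0}2,\frac{\lambda_0}2]$. Put
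$$\mathcal R_\lambda y(t)=\frac1\lambda\sum_{i\in\mathbb Z}y_i\varphi(t-i/\lambda).$$
Let $\mathcal B_\mu$ be the set of real functions bounded by $\mu$ with spectrum in $[-\frac12,\frac12]$. For $x\in\mathcal B_\mu$ and $\lambda\ge\lambda_0$, the sampling theorem gives $x=\mathcal R_\lambda y$ with $y_i=x(i/\lambda)$.

### B. Notation and constants

Sequences are identified with series in $z$, so products are convolutions. We write $|\cdot|$ for the Euclidean norm and $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$. The matrix $T_n(f)$ is the $n\times n$ lower triangular Toeplitz matrix of a power series $f$. Entropy and mutual information, in nats, are $\mathsf H$ and $\mathsf I$. We put $\mathsf I_\sigma(X)=\mathsf I(X;X+\sigma Z)$, where $Z$ is an independent standard Gaussian vector.

Fix $0<\alpha<\frac14\log\pi$. Choose $\kappa_0$ and $p\in(\frac12,1)$ with
$$\tfrac\pi2e^{4\alpha}<\kappa_0<p\,\tfrac{\pi^2}2 .\tag{1}$$
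Choose $\beta\in(1,2)$ with
$$\int_0^\infty\big(|1+v|^p+|1-v|^p-2\big)v^{-1-\beta}dv<0 .\tag{2}$$
This is possible because the integral tends to $-\infty$ as $\beta\to2$. Set
$$\gamma=\tfrac1{10}\big(\tfrac1\beta-\tfrac12\big),\quad\varepsilon_0=\tfrac\gamma{1000},\quad b=\lceil10/\varepsilon_0\rceil,\quad P=\lceil10b/\varepsilon_0\rceil,\quad A=2P+2 .$$
Constants $c,C>0$ may depend on these choices, but not on the block length $n$. Define
$$\Theta_\alpha(z)=\exp\Big(-\alpha\frac{1+z}{1-z}\Big),\qquad F=F_\alpha=(1-z)^A\Theta_\alpha,\qquad\nabla=(1-z)^{2A}.$$
The function $\Theta_\alpha$ is inner and $F$ is $C^P$ on the circle. Hence
$$F_0=e^{-\alpha},\qquad|F_j|\le C(1+j)^{-P},\qquad F(z)F(1/z)=z^{-A}\nabla,\tag{3}$$
where integer subscripts denote coefficients. The Thue–Morse polynomial $\mathsf m=\prod_{0\le i<3A}(1-z^{2^i})$ has $m_0=2^{3A}$ coefficients, all $\pm1$, and is divisible by $(1-z)^{3A}$.

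Let $\mathcal Q$ be the space of sequences that are polynomials of degree $<5A$ on each residue class modulo $m_0$. We use two elementary facts.

- **(Q1)** If $|\mathsf m\nabla g|\le\epsilon$ pointwise on an interval of length $M$, then $g$ is within $C\epsilon M^{5A}$ of an element of $\mathcal Q$ there. If $|\nabla g|\le\epsilon$, it is within $C\epsilon M^{2A}$ of a polynomial of degree $<2A$.
- **(Q2)** For large $M$, the supremum of $g\in\mathcal Q$ on $[-M,M]$ is at most $C$ times its root mean square on either half of this interval. The increments $|g_{i+m_0}-g_i|$ there are at most $C/M$ times this supremum.

### C. Results used

**Borwein–Erdélyi–Kós** [2, Thm. 5.1]. There are absolute constants $c_1,c_2$ with the following property. If $f$ is analytic in the disc, $|f(z)|\le1/(1-|z|)$ and $0<t\le1$, then $\sup_{[1-t,1)}|f|\ge|f(0)|^{c_1/t}e^{-c_2/t}$.

**Prékopa–Leindler** [12]. If nonnegative functions on a Euclidean space satisfy $h(\frac{x+y}2)\ge\sqrt{f_1(x)f_2(y)}$, then $\int h\ge(\int f_1\int f_2)^{1/2}$.

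**Euler and Dedekind** [1]. The product $E(z)=\prod_{j\ge1}(1-z^j)$ equals $\sum_{j\in\mathbb Z}(-1)^jz^{j(3j-1)/2}$. For $\operatorname{Re}s>0$,
$$E(e^{-s})=\sqrt{2\pi/s}\;e^{s/24-\pi^2/(6s)}E(e^{-4\pi^2/s}).\tag{4}$$

## III. Accuracy of one-bit quantization

**Theorem III.1.** Let $0<r<\dfrac{\log_2\pi}{4\lambda_0}$. There is $\mu>0$ such that, for all large $\lambda$ and every $x\in\mathcal B_\mu$, some $q\in\{\pm1\}^{\mathbb Z}$ satisfies
$$\sup_{t\in\mathbb R}|x(t)-\mathcal R_\lambda q(t)|\le2^{-r\lambda}.$$

Letting $\lambda_0\to1$ gives Informal Theorem I.1. The theorem follows from a statement in which $\lambda$ does not appear. For a sequence $e$, put $\|e\|_{(n)}=\sum_j|e_{[jn,(j+1)n)}|$.

**Theorem III.2.** There is $c_0>0$ such that, for every large $n$, some $q^*\in\{\pm1\}^n$ has the following property. For every $\xi\in\mathbb R^n$ with $|\xi|\le c_0$, there are $q\in\{\pm1\}^n$, a sequence $u$ supported on $[0,2n)$ and a sequence $e$ supported on $[n,\infty)$ with
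$$q-q^*-\xi+e=Fu,\qquad\|e\|_{(n)}\le c_0/4.\tag{5}$$

The proof is in Appendix D.

*Proof of Theorem III.1.* Choose $\alpha<\frac14\log\pi$ and $\lambda_1>\lambda_0$ with $\alpha/\lambda_1>r\log2$. Fix $n$ as in Theorem III.2 and put $\mu=c_0/(2\sqrt n)$.

*The filter.* Let $\rho$ be a smooth, even, compactly supported probability density equal to $1/\lambda_1$ on $[-\frac{\lambda_0}2,\frac{\lambda_0}2]$. Put
$$F^\lambda(z)=(1-z)^A\exp\Big(-\alpha\int\frac{e^{2\pi i\omega/\lambda}+z}{e^{2\pi i\omega/\lambda}-z}\rho(\omega)\,d\omega\Big).$$
At $z=e^{2\pi i\omega}$, $|\omega|\le\frac12$, the integral has real part $\lambda\rho(\lambda\omega)$, and its $j$-th derivative is $O(\min(\lambda,1/|\omega|)^{j+1})$. So $F^\lambda$ and its derivative converge boundedly on the circle to $F$ and its derivative. It follows that $F^\lambda\to F$ in $\ell^1$. On $|\omega|\le\lambda_0/(2\lambda)$, the function $F^\lambda$ and its first two derivatives are $O(\lambda^Ce^{-\alpha\lambda/\lambda_1})$. Two integrations by parts give
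$$\|\mathcal R_\lambda(F^\lambda u)\|_\infty\le C\lambda^Ce^{-\alpha\lambda/\lambda_1}\|u\|_\infty.\tag{6}$$

In (5), $u$ is bounded uniformly in $\xi$, since $T_{2n}(F)$ is invertible. Replace $u$ by $T_{2n}(F^\lambda)^{-1}T_{2n}(F)u$. For large $\lambda$, this yields (5) with $F^\lambda$ in place of $F$ and $c_0/2$ in place of $c_0/4$. By symmetry, the same holds for $-q^*$.

*The encoder.* Let $y_i=x(i/\lambda)$, and let $\bar q$ equal $(-1)^jq^*$ on the block $[jn,(j+1)n)$. Process the blocks $j\ge j_0$ in order. On block $j$, apply (5), taking for $\xi$ the restriction of $y$ plus the sum of all the sequences $e$ produced earlier. This vector has norm at most $c_0$.

Adding the identities gives $q-\bar q-y=F^\lambda u$ on $[j_0n,\infty)$, with $\|u\|_\infty$ bounded independently of $x$, $\lambda$ and $j_0$. By compactness, such $q$ and $u$ exist on all of $\mathbb Z$. The sequence $\bar q$ is $2n$-periodic with mean zero, so $\mathcal R_\lambda\bar q=0$ for $\lambda>n\lambda_0$. Now apply (6). ∎

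**Remark III.1 (Related works).** The equation $q-y=F^\lambda u$ with bounded $u$ is the noise-shaping principle of [4]–[6], where it is solved by a greedy rule. We solve it by showing that a Fourier integral does not vanish, in the spirit of Kuperberg, Lovett and Peled [9]. Combining a full-dimension statement with a separate source of Fourier decay is an idea of Shmerkin [14] for Bernoulli convolutions.

## IV. An entropy inequality

Let $P_s(j)\propto e^{-\pi j^2/s^2}$ be the discrete Gaussian law on $\mathbb Z$.

**Theorem IV.1.** Let $\alpha',\kappa>0$ and $s>e^{\alpha'}$, and put $G_n=T_n(1/\Theta_{\alpha'})$. If $D$ has law $P_s^{\otimes n}$, then
$$\mathbb E\exp(-\kappa|G_nD|^2)\le e^{-\alpha'n+o(n)}.$$

The right-hand side is what volume predicts, since $\det G_n=e^{\alpha'n}$. We use the theorem in the following dual form.

**Proposition IV.1.** For every $\eta\in(0,1)$ there is $C_\eta$ such that, for every $S\ge1$ and every finitely valued random vector $g\in\mathbb R^S$,
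$$\mathsf I_\eta(g)\le\kappa_0\sum_i\mathbb E\langle g_i\rangle^2+6\eta^2S+C_\eta\big(1+\mathbb E|T_S(F)(g-\mathbb Eg)|^2\big).$$

Both results are proved in Appendix A.

**Remark IV.1 (Related works).** The proof follows Hochman's principle [7] that a measure of deficient dimension cannot be almost invariant under convolution with a measure of positive entropy. We iterate this invariance with the Gaussian inequality of Regev and Stephens-Davidowitz [13]. The theorem of [2] plays the role of Hochman's separation hypothesis.

## V. Distance to the integers

From now on $n$ is large, $n_0=\lceil n^{\varepsilon_0}\rceil$ and $L=\lceil n^{20\varepsilon_0}\rceil$.

**Definition V.1.** Let $\mathcal K$ be the space of real sequences $(g_i)_{i<n}$ such that
$$(Fg)_i=0\ \text{ for }-n\le i<n,\qquad\|g\|_*^2:=\sum_{j\ge1}g_{-j}^2/j^2<\infty.$$
For $0\le t\le n$ and $\ell\ge1$, call $g\in\mathcal K$ *$(t,\ell)$-tame* if $|g_{t-j}|\le(\ell+j)^b$ for all $j\ge1$. The *weight* of $g$ at $i$ is
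$$w_i(g)=\langle g_i\rangle^2+\langle(\mathsf mg)_i\rangle^\beta .$$

The recurrence gives $|g_i|\le e^{C(1+i)}\|g\|_*$ for $0\le i<n$, so $\mathcal K$ is a Hilbert space. If $\|g\|_*\le2n^5$, then $g$ is $(0,n)$-tame. If moreover $t\ge n_0$ and $|g_i|\le1$ on $[0,t)$, then $g$ is $(t,1)$-tame. Note also that $w_i(g-g')\le2w_i(g)+2w_i(g')$.

**Lemma V.1.** Let $g$ be $(t,\ell)$-tame. Then:

(a) $|(\nabla g)_{t-j}|\le C\ell^bj^{1-P}$ for $1\le j\le t+n-A$;

(b) $|T_S(F)g_{[t,t+S)}|\le C\ell^b$ for $1\le S\le n-t$.

**Proposition V.1.** Let $\ell$ be large, $t+\ell\le n$, and let $g$ be $(t,\ell)$-tame. If $\sum_{t\le i<t+\ell}w_i(g)\le\ell^\gamma$, then $g$ is within $1/\ell$ of an element of $\mathcal Q$ on $\{|i-t|\le\ell^{\gamma/20}\}$.

**Corollary V.1.** For $0<\delta\le\frac18$ there are $c_\delta,\ell_\delta>0$ with the following property. Let $g\in\mathcal K$ satisfy $\|g\|_*\le2n^5$. Suppose that the first $t\ge0$ with $|g_t|\ge\delta$ satisfies $t\ge n_0$. Then
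$$\sum_{t\le i<t+\ell}w_i(g)\ge c_\delta\ell^{\varepsilon_0}\qquad(\ell_\delta\le\ell\le n-t).$$

The proofs are in Appendix B. They use the shifts of $E$ as almost disjoint parity checks, as in majority-logic decoding [11].

## VI. Counting near-integer solutions

The Taylor coefficients of $-\log\cos\pi x$ are nonnegative, and the series diverges at $\frac12$. So there are a partial sum $V$ and $\delta\in(0,\frac18]$ such that, on $[-\frac12,\frac12]$,
$$V''\ge\pi^2,\qquad\tfrac{\pi^2}2x^2+2\cdot\mathbf 1_{|x|\ge1/2-\delta}\le V(x)\le\min(Cx^2,-\log\cos\pi x).\tag{7}$$

**Definition VI.1.** Let $\mathcal V$ be the orthogonal complement in $\mathcal K$ of the sequences that vanish on $[-L,n)$. Its dimension is at most $2n$. For $k\in\mathbb Z^n$, define the *cell*
$$\mathcal C_k=\{g\in\mathcal V:\ \|g\|_*\le n^5,\ |g_i-k_i|\le\tfrac12\text{ for }0\le i<n\}.$$
Only non-empty cells are considered. Let $a^k$ minimize $\sum_{0\le i<n}V(g_i-k_i)$ on $\mathcal C_k$. With $i$ ranging over $[0,n)$, put
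$$U_k=\sum_i\langle a^k_i\rangle^2,\qquad W_k=\sum_iw_i(a^k),\qquad N_k=\#\{i:\langle a^k_i\rangle\ge\tfrac12-\delta\}.$$
The cell is *late* if $|a_i^k|<\delta/2$ on $[0,n_0)$, and *early* otherwise.

**Proposition VI.1.** For every $\epsilon>0$ there is $C_\epsilon$ such that the sum of
$$2^{-N_k}\exp(-\kappa_0U_k-\epsilon W_k)$$
is at most $C_\epsilon$ over the late cells, and at most $C_\epsilon e^{Cn_0^2}$ over all cells.

The proof is in Appendix C. Proposition IV.1 alone would lose a factor $e^{o(n)}$. We remove this loss by applying it to a sum of many shifted copies of the family being counted.

## VII. Conclusion

**Accuracy.** One-bit quantization on the uniform grid, with a fixed low-pass kernel, achieves every exponent below $\frac14\log_2\pi$ for small amplitudes. The look-ahead of the encoder does not grow with the oversampling ratio.

**Perspectives.** Is $r^*=1$? Our constant comes from (1), which compares $|\cos\pi x|$ with a Gaussian. A version of Proposition IV.1 for non-quadratic weights would be the natural next step. A second question is to make $n$ and $\mu$ explicit. The obstacle is the compactness argument behind Theorem IV.1.

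## References

[1] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

[2] P. Borwein, T. Erdélyi, G. Kós, Littlewood-type problems on [0,1], *Proc. London Math. Soc.* 79 (1999).

[3] T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.

[4] I. Daubechies, R. DeVore, Approximating a bandlimited function using very coarsely quantized data, *Ann. of Math.* 158 (2003).

[5] P. Deift, C. S. Güntürk, F. Krahmer, An optimal family of exponentially accurate one-bit Sigma-Delta quantization schemes, *Comm. Pure Appl. Math.* 64 (2011), arXiv:1001.5079.

[6] C. S. Güntürk, One-bit sigma-delta quantization with exponential accuracy, *Comm. Pure Appl. Math.* 56 (2003).

[7] M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, *Ann. of Math.* 180 (2014).

[8] F. Krahmer, R. Ward, Lower bounds for the error decay incurred by coarse quantization schemes, *Appl. Comput. Harmon. Anal.* 32 (2012), arXiv:1004.3517.

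[9] G. Kuperberg, S. Lovett, R. Peled, Probabilistic existence of regular combinatorial structures, *Geom. Funct. Anal.* 27 (2017).

[10] R. G. Gallager, A simple derivation of the coding theorem and some applications, *IEEE Trans. Inform. Theory* 11 (1965).

[11] J. L. Massey, *Threshold Decoding*, MIT Press, 1963.

[12] A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34 (1973).

[13] O. Regev, N. Stephens-Davidowitz, An inequality for Gaussians on lattices, *SIAM J. Discrete Math.* 31 (2017).

[14] P. Shmerkin, On the exceptional set for absolute continuity of Bernoulli convolutions, *Geom. Funct. Anal.* 24 (2014).

## Appendix A. The entropy inequality

We use standard facts about entropy [3].

**Lemma A.1.** Let $(D_i)_{i\in\mathbb Z}$ be a stationary integer-valued process with finite variance and entropy rate $h>0$. Let $\Sigma$ be the sum of $K$ independent copies. For every $\tau>0$,
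$$\liminf_{K\to\infty}\liminf_{n\to\infty}\tfrac1n\mathsf I_{\tau\sqrt K}(G_n\Sigma_{[0,n)})\ge\alpha'.$$

*Proof.* Let $\mathcal P=\sigma(D_{<0})$. Let $\zeta$ range over an orthonormal basis of $L^2(\sigma(D_{\le0}))\ominus L^2(\mathcal P)$, with time shifts $\zeta_t$. Put $\psi_\zeta=\sum_{j\ge0}\mathbb E[\zeta D_j]z^j$. The $\zeta_t$ are orthonormal, so $\sum_\zeta\|\psi_\zeta\|_2^2\le\mathbb ED_0^2$. Moreover,
$$\sum_{j\ge0}(D_j-\mathbb E[D_j|\mathcal P])z^j=\sum_\zeta\psi_\zeta\sum_{t\ge0}\zeta_tz^t.\tag{8}$$
Fix $\epsilon\in(0,\alpha')$.

*Step 1: some $\psi_\zeta$ is not in $\Theta_\epsilon H^2$.* Suppose otherwise. Then each coefficient of (8) divided by $\Theta_\epsilon$ has second moment at most $\mathbb ED_0^2$. Choose $B$ with $\mathsf H(D_0\mathbf 1_{|D_0|>B})\le h/2$. Let $\Lambda$ be a large integer and let $m\to\infty$. With probability $1-o(1)$, the first $\Lambda m$ of these coefficients have norm at most $m$.

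We claim that, on this event, $D_{[0,m)}$ is determined by $D_{<0}$, $D_{[m,\Lambda m)}$ and the variables $D_i\mathbf 1_{|D_i|>B}$, $0\le i<m$. If not, subtract two candidates and divide by a power of $z$. This gives an integer polynomial $f$ of degree $<m$, with coefficients bounded by $2B$ and $f(0)\ne0$, such that
$$f=\Theta_\epsilon f_1+z^{(\Lambda-1)m}f_2,\qquad\|f_1\|_2,\|f_2\|_2\le Cm.$$
Hence $|f|\le e^{-c_\epsilon\sqrt{\Lambda m}}$ on $\mathcal J=[1-(\Lambda m)^{-1/2},1-\frac12(\Lambda m)^{-1/2}]$.

On the disc $|z-1|\le2m^{-1/2}$ we have $|f|\le e^{3\sqrt m}$. In this disc, the harmonic measure of $\mathcal J$ seen from $[1-m^{-1/2},1]$ is at least $c/\log\Lambda$. The two-constants theorem gives
$$|f|\le\exp\big((3-c'_\epsilon\sqrt\Lambda/\log\Lambda)\sqrt m\big)\quad\text{on }[1-m^{-1/2},1].$$
For large $\Lambda$, this contradicts the Borwein–Erdélyi–Kós bound for $f/(2B)$. The claim follows.

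Thus $\mathsf H(D_{[0,m)}|\mathcal P,D_{[m,\Lambda m)})\le mh/2+o(m)$. But this entropy is at least $\Lambda mh-\mathsf H(D_{[m,\Lambda m)})=mh-o(m)$, a contradiction.

*Step 2: a determinant.* Let $\psi$ be given by Step 1, and let $\Gamma_m=\mathbb E\operatorname{Cov}(D_{[0,m)}|\mathcal P)$. By (8), $\Gamma_m\succeq T_m(\psi)T_m(\psi)^\top$. Therefore
$$\det(I+\tau^{-2}G_m\Gamma_mG_m^\top)\ge e^{2\alpha'm}\det M_m,$$
where $M_m=T_m(\Theta_{\alpha'})T_m(\Theta_{\alpha'})^\top+\tau^{-2}T_m(\psi)T_m(\psi)^\top$.

The ratio $\det M_m/\det M_{m-1}$ is the minimum of $|T_m(\Theta_{\alpha'})v|^2+\tau^{-2}|T_m(\psi)v|^2$ over vectors with $v_0=1$. Suppose its lower limit $\pi_\infty$ is finite. A diagonal extraction gives a formal series $v$ with $v_0=1$, such that $f_1=v\Theta_{\alpha'}$ and $f_2=v\psi$ lie in $H^2$ and $\|f_1\|_2^2\le\pi_\infty$.

We have $f_1\psi=f_2\Theta_{\alpha'}$, and the singular measure of $\psi$ has mass less than $\epsilon$ at $1$. So $\Theta_{\alpha'-\epsilon}$ divides $f_1$, and $\|f_1\|_2\ge e^{\alpha'-\epsilon}|f_1(0)|=e^{-\epsilon}$. Hence $\pi_\infty\ge e^{-2\epsilon}$. For large $m$,
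$$\tfrac12\log\det(I+\tau^{-2}G_m\Gamma_mG_m^\top)\ge(\alpha'-2\epsilon)m.\tag{9}$$

*Step 3: summing copies.* Fix such an $m$. Use the chain rule over blocks of length $m$, and condition each block on the pasts of all $K$ copies. This gives
$$\mathsf I_{\tau\sqrt K}(G_n\Sigma_{[0,n)})\ge\lfloor n/m\rfloor\,\mathsf I_\tau\big(G_m\Sigma_{[0,m)}/\sqrt K\,\big|\,\text{pasts}\big).$$
By the strong law and Lindeberg's theorem, the centred conditional law of $\Sigma_{[0,m)}/\sqrt K$ converges almost surely to $N(0,\Gamma_m)$. Mutual information is lower semicontinuous. By Fatou's lemma, the last factor has lower limit at least the left side of (9). ∎

*Proof of Theorem IV.1.* Let $R_n(x)=\mathbb E\exp(-\kappa|G_nD+x|^2)$ and $Q_n(x)=\log(R_n(0)/R_n(x))$.

Up to scaling, $R_n$ is a restriction of a function $\rho(x)=\sum_{v\in\Lambda}e^{-|v+x|^2}$, with $\Lambda$ a lattice. We recall the argument of [13]. For $\mathfrak c\in\Lambda/2\Lambda$, put $h_{\mathfrak c}(x)=\sum_{v\in\mathfrak c}e^{-|v+x|^2/2}$. Then $\rho(x)\rho(y)=\sum_{\mathfrak c}h_{\mathfrak c}(x+y)h_{\mathfrak c}(x-y)$. Cauchy–Schwarz gives
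$$\rho(x)^2\rho(y)^2\le\rho(0)^2\rho(x+y)\rho(x-y).$$
Taking $x=y$ shows that the bounded function $\rho$ is maximal at $0$. Hence
$$Q_n\ge0,\qquad Q_n(x+y)+Q_n(x-y)\le2Q_n(x)+2Q_n(y).\tag{10}$$
In particular $R_n(0)$ is submultiplicative. Let $\varrho=\lim\frac1n\log R_n(0)=\inf\frac1n\log R_n(0)$, and suppose that $\varrho>-\alpha'$.

*A stationary process.* Give $D\in\mathbb Z^N$ the law proportional to $P_s^{\otimes N}e^{-\kappa|u|^2}$, where $u=G_ND$. Then
$$N\varrho\le\log R_N(0)=\mathsf H(D)+\sum_i\mathbb E\log P_s(D_i)-\kappa\mathbb E|u|^2.\tag{11}$$
So $\mathbb E|u|^2$ and the relative entropy of $D$ with respect to $P_s^{\otimes N}$ are $O(N)$, whence $\mathbb E|D|^2=O(N)$. Since $P_s\le1/s$, also $\mathsf H(D)\ge N(\varrho+\log s)$.

The vector $x^j=u_{[j,j+n)}-G_nD_{[j,j+n)}$ is a function of $D_{<j}$. Split (11) into blocks of length $n$ by the chain rule. By Gibbs' inequality, the block starting at $j$ contributes at most $\mathbb E\log R_n(x^j)$, and incomplete blocks contribute at most $0$. Summing over the $n$ possible offsets gives $\sum_j\mathbb E\log R_n(x^j)\ge nN\varrho$.

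Shift $(D,u)$ by a uniform random index and take a weak limit as $N\to\infty$. We obtain a symmetric, stationary, square integrable process $(D,u)$. The entropy rate of $D$ is at least $\varrho+\log s>0$, by subadditivity and concavity of entropy. For every $n$, the vector $x=u_{[0,n)}-G_nD_{[0,n)}$ satisfies $\mathbb E\log R_n(x)\ge n\varrho$, because $\log R_n$ is continuous and nonpositive. Thus $\mathbb EQ_n(x)=o(n)$.

*Contradiction.* Let $K$ be a power of two, and let $X=\bar u-G_n\Sigma$ be the sum of $K$ independent copies of $x$. By (10), $\mathbb EQ_n(X)\le K\,\mathbb EQ_n(x)=o(n)$. Given $X$, draw $D^*$ from the law proportional to $P_s^{\otimes n}e^{-\kappa|G_nD^*+X|^2}$. Then
$$\mathsf I(X;D^*)+\kappa\mathbb E|G_nD^*+X|^2\le-\mathbb E\log R_n(X)=-n\varrho+o(n).$$
For $\sigma^2=\tau^2K\ge1/\kappa$, the Gaussian capacity bound yields
$$\mathsf I_\sigma(G_n\Sigma)\le\mathsf I(\Sigma;D^*)+\frac{\mathbb E|G_n\Sigma-G_nD^*|^2}{2\sigma^2}\le-n\varrho+\frac{n\,\mathbb Eu_0^2}{\tau^2}+o(n).$$
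For large $\tau$, this contradicts Lemma A.1. ∎

*Proof of Proposition IV.1.* Put $T=T_S(F)$, $Y=g+\eta Z$ and $Y^0=\mathbb Eg+\sigma T^{-1}Z'+\eta Z$, with $Z'$ another standard Gaussian vector. The formula for the divergence between Gaussians and $\det T=e^{-\alpha S}$ give
$$\mathsf I_\eta(g)+\mathrm{KL}(Y\|Y^0)\le\alpha S+\tfrac12\log\det\big(TT^\top+\tfrac{\sigma^2}{\eta^2}I\big)+\frac{\mathbb E|T(g-\mathbb Eg)|^2}{2\sigma^2}.$$
The matrix $TT^\top$ is dominated by the Toeplitz matrix of $|1-z|^{2A}$, whose logarithm has mean zero. By Szegő's limit theorem, the determinant term is at most $\eta^2S/2+C_\eta$ for a small fixed $\sigma$. The variational formula for divergence gives
$$-\mathrm{KL}(Y\|Y^0)\le\kappa_0\sum_i(\mathbb E\langle g_i\rangle^2+\eta^2)+\log\mathbb Ee^{-\kappa_0\sum_i\langle Y_i^0\rangle^2}.$$
Since $\kappa_0<5$, it remains to bound the last expectation by $e^{-\alpha S+o(S)}$.

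Define $s$ by $\pi s^2=2\kappa_0$, so that $s>e^{2\alpha}$ by (1). By Cauchy–Schwarz, it suffices to bound $\mathbb E\prod e^{-\pi s^2\langle Y_i^0\rangle^2}$, where $i$ runs over one parity class. Poisson summation and $\cosh\ge1$ give
$$e^{-\pi s^2\langle y\rangle^2}\le\sum_jP_s(j)e^{2\pi ijy}.$$
Integrate, and reverse the order of the indices. The expectation is at most $\mathbb E\exp(-2\pi^2\sigma^2|T^{-1}D|^2)$, where $D=z^\iota D'(z^2)$, $\iota\in\{0,1\}$, and $D'$ has independent $P_s$ coordinates.

We have $F_\alpha(z)F_\alpha(-z)=F_{2\alpha}(z^2)$. Hence $D/F_\alpha=z^\iota F_\alpha(-z)v(z^2)$, with $v=D'/F_{2\alpha}$. The coefficients of $F_\alpha(z)v(z^2)$ and $F_\alpha(-z)v(z^2)$ have the same moduli. The functions $F_\alpha(\pm z)$ have no common zero in the closed disc, so they generate the unit ideal of the algebra $\ell^1(\mathbb N)$. On the corresponding ranges of indices, it follows that
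$$|D'/\Theta_{2\alpha}|\le2^A|v|\le C|T^{-1}D|.$$
Theorem IV.1, with $\alpha'=2\alpha$ and length $S/2+O(1)$, concludes. ∎

## Appendix B. Pentagonal parity checks

*Proof of Lemma V.1.* Let $v=F\cdot(g\mathbf 1_{<t})$. It vanishes on $[-n,t)$, and $|v_i|\le C\ell^b(1+i-t)^{-2}$ for $i\ge t$. Part (b) follows from $T_S(F)g_{[t,t+S)}=-v_{[t,t+S)}$. By (3),
$$(\nabla g)_{t-j}=\sum_{i\ge j+A}F_iv_{t-j-A+i},$$
which gives (a). ∎

*Proof of Proposition V.1.* Translate the indices so that $t=0$. Then $Fg=0$ on $[-\ell,\ell)$.

*The checks.* Let $J=E/\Theta_\alpha$. For $z=e^{-s}$ with $0<\operatorname{Re}s\le1$ and $|\operatorname{Im}s|\le\pi$, we have $\frac{1+z}{1-z}=2/s+O(1)$. Use (4), the bound $|E(z')|\le1/(1-|z'|)$ and $2\alpha<\pi^2/6$. They give $|J(z)|\le C(1-|z|)^{-2}$, hence $|J_j|\le C(1+j)^2$.

Write $x=\mathsf mg=(1-z)^Ay$, where $y$ is a fixed polynomial times $\nabla g$. By Lemma V.1(a), $x$ and $y$ are $O(\ell^{-20})$ on $[-\ell/2,-\ell^\gamma]$. Put $y^+=y\mathbf 1_{\ge-\ell/4}$. Then $(Fy^+)_i=O(\ell^{-20})$ for all $i<\ell$. For $i\le-\ell/8$ this holds because $y^+$ is small there. For $i>-\ell/8$ it follows from $(Fy)_i=0$ and (3).

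Since $E(1-z)^Ay^+=JFy^+$, the sequence $x^+=x\mathbf 1_{\ge-\ell^\gamma}$ satisfies
$$(Ex^+)_i=O(\ell^{-17})\qquad(0\le i<\ell).\tag{12}$$

*Averaging the checks.* Fix $|i|\le\ell^\gamma$. Let $\pi_1$ be one of the $\asymp\sqrt\ell$ exponents of $E$ in $[\ell/4,\ell/2]$. All other exponents $\pi_2$ are at distance at least $c\sqrt\ell$ from it. So (12), at the index $i+\pi_1$, gives
$$\langle x_i\rangle\le\sum_{\pi_2<\pi_1}\langle x_{i+\pi_1-\pi_2}\rangle+O(\ell^{-17}),$$
and all the indices on the right lie in $[0,\ell)$. The numbers $24\pi_1+1$ and $24\pi_2+1$ are squares. By the divisor bound, each positive difference $\pi_1-\pi_2$ occurs $\ell^{o(1)}$ times. Averaging over $\pi_1$ and applying Hölder's inequality, we get
$$\langle x_i\rangle\le\ell^{-1/2+o(1)}\,\ell^{1-1/\beta}\,\ell^{\gamma}=\ell^{-9\gamma+o(1)}.$$

*Conclusion.* Suppose that there is a first $i\in[-\ell^\gamma,\ell^\gamma]$ with $|x_i|\ge\frac12$. Then $x=o(1)$ on $[-\ell/2,i)$, so $(Fx)_i=0$ forces $x_i=o(1)$, a contradiction. Hence $|x|\le1$ pointwise on $[-\ell/2,\ell^\gamma]$.

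The proof of Lemma V.1(a) now applies to $x$ at time $\lfloor\ell^\gamma\rfloor$. It gives $|(\mathsf m\nabla g)_i|\le C\ell^{b-\gamma(P-1)}$ for $|i|\le\ell^{\gamma/20}$. By (Q1), the distance from $g$ to $\mathcal Q$ on this interval is at most $C\ell^{b-\gamma(P-3)/2}\le1/\ell$. ∎

*Proof of Corollary V.1.* We may assume that the weight is at most $\ell^\gamma$, so Proposition V.1 applies. Put $M=\lfloor\ell^{\varepsilon_0}\rfloor\le t$. The approximating element of $\mathcal Q$ is bounded by $1$ on $[t-M,t)$. By (Q2), it varies by $O(1/M)$ per step along the residue class of $t$ in $[t-M,t+M]$. Since $|g_{t-m_0}|<\delta\le|g_t|$, at least $c_\delta M$ indices $i\in[t,t+M]$ satisfy $\delta/2\le|g_i|\le2\delta$. Each has weight at least $\delta^2/4$. ∎

## Appendix C. Counting cells (proof of Proposition VI.1)

Call a family of cells *coherent* if any two of its sequences $a^k$ differ by less than $\delta$ on $[0,n_0)$. The late cells form a coherent family. Since $|a_i^k|\le e^{Cn_0}$ on $[0,n_0)$, all the cells split into $e^{Cn_0^2}$ coherent families. By summation over $W$, it suffices to prove the following for a coherent family, every $\epsilon>0$ and every $W\ge2$:
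$$\sum_{k:\,W_k\le W}2^{-N_k}e^{-\kappa_0U_k}\le W^{C_\epsilon}e^{3\epsilon W}.\tag{13}$$

*Step 1: patterns.* Let $\ell_0\ge\ell_\delta$ be a large power of two. Consider the dyadic intervals $I$ of length $\ell\ge\ell_0$, and put $I^+=I\cup(I+\ell)$. Call $I$ *inner* if $I^+\subset[0,n)$. Call it *quiet* for $k$ if it is inner and $\sum_{I^+}w_i(a^k)<\frac14c_\delta\ell^{\varepsilon_0}$. The *pattern* of $k$ is its set of maximal quiet intervals.

If $W_k\le W$, at most $CW\ell^{-\varepsilon_0}$ inner intervals of length $\ell$ are not quiet. For large $\ell_0$, there are at most $\epsilon W$ such intervals in total, and all have length at most $W^C$.

The pattern is determined by the binary forest of inner intervals contained in no quiet interval. There are $O(1)$ maximal inner intervals of each length, so the roots lie among $C\log W$ given intervals. Hence there are at most $W^C4^{\epsilon W}$ patterns.

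Fix a pattern. Let $\mathcal L$ be the set of times in $[n_0,n)$ that it does not cover. Then
$$|\mathcal L|\le C_\epsilon W,\qquad\mathcal L\subset[n-W^{C_\epsilon},n).$$

*Step 2: labels.* Let $k$ be a random index in the family, with this pattern and with $W_k\le W$. Put $a=a^k$. Let $\omega$ be independent and uniform on $[0,1)$. For $t\in\mathcal L$, the *label* at $t$ is $\lfloor a_t/\delta+\omega\rfloor$.

By Corollary V.1, the first time at which two members of the family differ by at least $\delta$ lies in $\mathcal L$. So two members with the same labels before $t\ge n_0$ have the following properties.

- They differ by less than $\delta$ on $[0,t)$, and also at $t$ if $t\notin\mathcal L$.
- Their difference $d$ satisfies $|T_S(F)d_{[t,t+S)}|\le C$, by Lemma V.1(b). In particular, the label at $t$ has at most $C$ possible values.

Let $h_t$ be the entropy of the label at $t$ given $\omega$ and the earlier labels, with $h_t=0$ outside $\mathcal L$. Put $u_t=\mathbb E\langle a_t\rangle^2$. Given all the labels, $k_i$ is determined unless $\langle a_i\rangle\ge\frac12-\delta$ for every remaining member, and then it has two possible values. Hence
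$$\mathsf H(k)\le\sum_th_t+\log2\cdot\mathbb EN_k.\tag{14}$$

*Step 3: superposition.* We claim the following. For every $\epsilon'>0$ and every $I=[t_0,t_0+S)\subset[n_0,n)$, there is $t_1\in[t_0+S/2,t_0+S]$ with
$$\sum_{t_0\le t<t_1}(h_t-\kappa_0u_t)\le7\epsilon'\bar W+C_{\epsilon'},\qquad\bar W:=\sum_{t\in I}(u_t+\mathbf 1_{\mathcal L}(t)).\tag{15}$$

We may assume $\bar W\ge1$. Let $\theta>0$ be small, $\eta^2=\epsilon'\theta$ and $m=\lceil\theta S/\bar W\rceil$. Take independent copies $(a^j,\omega^j)$, $1\le j\le m$, independent uniform signs, and independent uniform shifts $s_j\in\{0,\dots,\lfloor S/2\rfloor\}$. Set
$$g_i=\sum_j\pm\,a^j_{t_0+i-s_j}\mathbf 1_{i\ge s_j}\quad(0\le i<S),\qquad Y=g+\eta Z.$$
Let $\mathcal A$ consist of the signs, the shifts, the $\omega^j$ and all labels before $t_0$. Let $\Xi$ consist of the labels of each copy $j$ on $[t_0,t_0+S-s_j)$. Write $\sum^*$ for the sum over $[t_0,t_0+S-s_1)$, averaged over $s_1$. Then $\mathsf H(\Xi|\mathcal A)=m\sum^*h_t$.

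The random signs give $\sum_i\mathbb E\langle g_i\rangle^2\le m\sum^*u_t$. Conditional independence and Step 2 give $\mathbb E|T_S(F)(g-\mathbb E[g|\mathcal A])|^2\le Cm$. Applying Proposition IV.1 conditionally on $\mathcal A$, we get
$$\mathsf I(\Xi;Y|\mathcal A)\le m\big(\kappa_0\textstyle\sum^*u_t+6\epsilon'\bar W+C_\eta\big).$$

It remains to show that $\mathsf H(\Xi|Y,\mathcal A)\le\epsilon'm\bar W$. Consider a label of copy $j$ that appears at position $i$. Suppose that $\mathcal A$ and all labels appearing before position $i$ are known.

With probability at least $1-2\theta$, no other copy is at a time of $\mathcal L$ at position $i$. The current value $a'$ of each other copy is then known within $\delta$. So we know an integer within $4\langle a'\rangle$ of $a'$. Subtract these integers, with their signs, from $Y_i$. This recovers the current value of copy $j$ with an error whose second moment on this event is at most $32\theta+\eta^2$.

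Since $a_t^j/\delta+\omega^j$ is uniform modulo $1$, the label is recovered with probability tending to $1$ as $\theta\to0$, uniformly in all the other data. The label has at most $C$ possible values. By Fano's inequality, its conditional entropy is at most $\epsilon'$ for small $\theta$. There are at most $m\bar W$ labels, so (15) follows.

*Step 4: summation.* If $\mathcal L$ is non-empty, start from $t_0=\min\mathcal L$. Apply (15) with $S=\lfloor(n-t_0)/2\rfloor$, replace $t_0$ by $t_1$, and repeat until $n-t_0<10$. There are at most $C_\epsilon\log W$ steps, and each time belongs to at most four of the intervals $I$. For $\epsilon'$ small in terms of $\epsilon$, we obtain
$$\sum_th_t\le\kappa_0\mathbb EU_k+\epsilon W+C_\epsilon\log W.$$
Take the law of $k$ proportional to $2^{-N_k}e^{-\kappa_0U_k}$. By (14), the part of the sum (13) with the given pattern is at most $W^{C_\epsilon}e^{\epsilon W}$. Summing over patterns proves (13). ∎

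## Appendix D. The block encoder (proof of Theorem III.2)

Time is reversed until Step 5. For $g\in\mathcal K$, the notation $|g|$ refers to the coordinates in $[0,n)$.

Let $\mathcal D$ be the set of $d\in\mathcal K$ with $\|d\|_*\le2n^5$ and $|d_i|\le1$ on $[0,n)$. It contains $\mathcal C_0$ and the difference of any two points of a cell. By Lemma V.1(a), every $d\in\mathcal D$ satisfies
$$|(\nabla d)_{n-j}|+|(\mathsf md)_{n-j}|\le Cj^{1-P}\qquad(1\le j\le n+L).\tag{16}$$
By (Q1), $d$ is therefore within $1/n$ of a polynomial of degree $<2A$ on $[-L,L]$.

### Step 1: a complex measure on words

We only need one suitable word, so we may use a complex measure on $\{\pm1\}^n$. We choose it at random and estimate a fractional moment, as in [10].

Let $\sigma$ be a symmetric random variable with $\mathbb P(|\sigma|>t)=\epsilon_1t^{-\beta}$ for $t\ge1$, and with its remaining mass at $0$. Then
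$$\mathbb E|1+\sigma t|^p=1+\tfrac{\epsilon_1\beta}2|t|^\beta\int_{|t|}^\infty\big(|1+v|^p+|1-v|^p-2\big)v^{-1-\beta}dv.$$
For small $\epsilon_1$, this gives
$$\mathbb E|\cos\pi x+\sigma\sin\pi x|^p\le e^{-c\langle x\rangle^\beta}\qquad(x\in\mathbb R).\tag{17}$$
Indeed, near the integers use (2) with $t=\tan\pi x$. Elsewhere, bound the left side by $|\cos\pi x|^p+C\epsilon_1$.

Let $M$ and then $M_1$ be large constants. Give each window $[jM,(j+1)M)$ an independent fair coin, a uniform index $i_j$ in the window, and a copy $\sigma_j$ of $\sigma$. A window is *active* if it lies in $[M,n-M_1)$, its coin shows heads, and its left neighbour's coin shows tails.

The intervals $(i_j-m_0,i_j]$ of the active windows are disjoint. Let $R$ be their union. On each of them, put the reversed coefficients of $\pm\mathsf m$, with weights $(1\mp\mathrm i\sigma_j)/2$. Put fair signs outside $R$. The product measure $\mathfrak m$ satisfies $\sum_q\mathfrak m(q)e^{\mathrm i\pi q\cdot g}=\Psi(g)\Phi(g)$, where
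$$\Psi(g)=\prod_{i\in[0,n)\setminus R}\cos\pi g_i,\qquad\Phi(g)=\prod_{j\text{ active}}\big(\cos\pi(\mathsf mg)_{i_j}+\sigma_j\sin\pi(\mathsf mg)_{i_j}\big).$$
Put $\Omega_k=\sup_{\mathcal C_k}|\Psi|\cdot\sup_{\mathcal C_k}|\Phi|$. We claim that
$$\mathbb E\,\Omega_k^p\le C\,2^{-N_k}e^{-\kappa_0U_k-cW_k}.\tag{18}$$

Apply (16), (Q1) and (Q2) on pairs of consecutive windows. For $d\in\mathcal D$, they give
$$\sum_{i\in R}d_i^2\le\tfrac CM|d|^2+C_M.\tag{19}$$
Let $g=a^k+d\in\mathcal C_k$. By minimality of $a^k$ and (7),
$$\sum_iV(g_i-k_i)\ge\sum_iV(\langle a_i^k\rangle)+|d|^2.$$
Remove the indices in $R$, using (7) and (19). For large $M$, we obtain
$$-\log|\Psi(g)|\ge\tfrac{\pi^2}2U_k+2N_k-C\sum_{i\in R}\langle a_i^k\rangle^2-C_M.$$
By (16) and (17), conditionally on the coins and indices,
$$\mathbb E\sup_{\mathcal C_k}|\Phi|^p\le C\exp\Big(-c\sum_{j\text{ active}}\langle(\mathsf ma^k)_{i_j}\rangle^\beta\Big).$$

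We now average over coins and indices by Cauchy–Schwarz. The indices are independent, so $\mathbb E\exp(2C\sum_R\langle a_i^k\rangle^2)\le e^{C'U_k/M}$. Windows of the same parity are active independently. Keeping the parity that carries more weight, the square of the last displayed exponential has mean at most $Ce^{-c_M(W_k-U_k)}$. Since $p\pi^2/2>\kappa_0$ and $e^{-2p}<\frac12$, (18) follows for large $M$.

By (18), Proposition VI.1, Markov's inequality and $p<1$, we can fix an outcome with
$$\sum_{k\text{ late}}\Omega_ke^{cW_k}\le C,\qquad\sum_k\Omega_ke^{cW_k}\le e^{Cn_0^2}.\tag{20}$$
We can also require that $\sum_{j\text{ active}}|\sigma_j|\le Cn$ and $\sum_{j\text{ active}}(1+|\sigma_j|)(n-i_j)^{-10}\le1/M_1$. Then $\mathfrak m$ has total variation at most $e^{Cn}$. By (16), $\frac12\le\Phi\le2$ on $\mathcal C_0$ if $M_1$ is large.

### Step 2: comparing cells

Let $d\nu'=c\,e^{-Q(g)}dg$ on $\mathcal V$, with $Q$ a nonnegative quadratic form, and put $\mathcal T(\nu')=\int_{\mathcal C_0}\Psi\,d\nu'$. If $a\pm d\in\mathcal C_k$, then $a\in\mathcal C_k$ and $d\in\mathcal C_0$. Moreover $|\Psi(a+d)\Psi(a-d)|\le\Psi(a)^2\Psi(d)^2$, because
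$$0\le\cos(x+y)\cos(x-y)\le\cos^2x\cos^2y\quad\text{when }|x\pm y|\le\pi/2.$$
Apply Prékopa–Leindler to $|\Psi|e^{v\cdot g-Q}\mathbf 1_{\mathcal C_k}$ and its reflection. For every $v\in\mathbb R^n$,
$$\int_{\mathcal C_k}|\Psi|e^{v\cdot g}d\nu'\le\mathcal T(\nu')\sup_{\mathcal C_k}|\Psi|e^{v\cdot g-Q}.\tag{21}$$
In particular, $\int_{\mathcal C_k}|\Psi\Phi|\,d\nu'\le\Omega_k\mathcal T(\nu')$.

Call a late cell *$\ell$-shallow* if $k=0$ on $[0,n-\ell)$. By Corollary V.1 with $\delta/2$, the other late cells have $W_k\ge c\ell^{\varepsilon_0}$ for large $\ell$. By (20), their total satisfies
$$\sum\Omega_k\le Ce^{-c\ell^{\varepsilon_0}}.\tag{22}$$
By Lemma V.1(b), the $\ell$-shallow cells lie in $C_\ell\mathcal D$, so their number is bounded in terms of $\ell$. On them, (16) and (19) give $|\Phi|\le C_\ell$ and $|\Psi|\le C_\ell e^{-|g|^2}$. Taking $v=\pm\xi/|\xi|$ in (21) yields
$$\int_{\mathcal C_k}|\Psi\Phi|\,|\xi\cdot g|\,d\nu'\le C_\ell|\xi|\,\mathcal T(\nu')\qquad(\xi\in\mathbb R^n).\tag{23}$$

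### Step 3: removing the early cells

Let $(\mathbf e_\iota)$ be an orthonormal basis of the restrictions of $\mathcal Q$ to $[-L,0)$. Put $\phi=L^{-1/2}\sum_\iota\zeta_\iota\mathbf e_\iota$, where the $\zeta_\iota$ are independent sums of $n_0^3$ independent uniform variables on $[-1,1]$. Then $|\phi|\le Cn_0^3/\sqrt L=o(1)$. Let $\chi(g)=\mathbb Ee^{\mathrm i\pi\phi\cdot g}$.

Consider an early cell with $W_k\le n^\gamma$. By Proposition V.1 at $(0,n)$ and by (16), every $g\in\mathcal C_k$ is within $2/n$ of $\mathcal Q$ on $[-L,L]$. There are two cases.

- If $k\ne0$ on $[0,L)$, then (Q2) gives $|g\cdot\mathbf e_\iota|\ge c\sqrt L$ for some $\iota$. So $|\chi|\le e^{-cn_0^3}$ on $\mathcal C_k$.
- If $k=0$ on $[0,L)$, then (Q2) gives $W_k\ge cL$, because $|a^k|$ reaches $\delta/2$ on $[0,n_0)$.

By (20), it follows that
$$\sum_{k\text{ early}}\Omega_k\sup_{\mathcal C_k}|\chi|=o(1).\tag{24}$$

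By (Q2), there is $\phi^\sharp$ supported on $[0,L)$, with $|\phi^\sharp|\le C|\phi|$, that acts like $\phi$ on polynomials of degree $<2A$. On $\mathcal C_0$ we thus have $\phi\cdot g=\phi^\sharp\cdot g+o(1)$. By (23),
$$\int_{\mathcal C_0}\Psi\Phi\,|1-\chi|\,d\nu'=o(\mathcal T(\nu')).\tag{25}$$

### Step 4: a function that does not vanish on a ball

Let $\nu$ be the probability measure on $\mathcal V$ with density proportional to $e^{-\|g\|_*^2/(2n^6)}$, and put $\mathcal T=\mathcal T(\nu)$. Integrating over a ball $\|g\|_*\le e^{-Cn}$ shows that $\mathcal T\ge e^{-Cn^2}$. The cells overlap only in null sets, and their complement has measure at most $e^{-n^3}$.

For a vector $x$ supported on $[-L,n)$, let $|x|_\circ$ be the norm of the functional $g\mapsto x\cdot g$. It is the same on $\mathcal V$ and on $\mathcal K$. For $x\in\mathbb R^n$, define
$$f(x)=\int\Psi\Phi\chi\,e^{-\mathrm i\pi x\cdot g}d\nu=\sum_q\mathfrak m(q)\,\mathbb E\exp\big(-\tfrac{\pi^2n^6}2|q-x+\phi|_\circ^2\big).\tag{26}$$

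Average $f$ over a centred Gaussian vector $x$ supported on the last $\ell_1$ coordinates. With a suitable variance, this replaces $\nu$ by $\nu'=\exp(-\kappa_1\sum_{i\ge n-\ell_1}g_i^2)\,\nu$. Put $\mathcal T'=\mathcal T(\nu')\ge e^{-\kappa_1\ell_1}\mathcal T$. The contributions to the average are as follows.

- The cell $\mathcal C_0$ gives at least $(\frac12-o(1))\mathcal T'$, by (25).
- The other $\ell_1$-shallow cells give at most $Ce^{-\kappa_1/4}\mathcal T'$ in modulus, by (20) and (21).
- The remaining late cells give at most $Ce^{-c\ell_1^{\varepsilon_0}}\mathcal T'$, by (22).
- The early cells and the complement of the cells give $o(\mathcal T')$, by (24) and the bounds above.

Fix $\ell_1$ and $\kappa_1$ large. Then some $x^*$ satisfies $|f(x^*)|\ge c_3\mathcal T$, with $c_3>0$ independent of $n$.

Now split the cells at another depth $\ell_2$. By (22)–(24),
$$|f(x^*+\xi)-f(x^*)|\le\big(C_{\ell_2}|\xi|+Ce^{-c\ell_2^{\varepsilon_0}}+o(1)\big)\mathcal T.$$
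Choose $\ell_2$ large and then $c_0$ small. For $|\xi|\le c_0$, we get $|f(x^*+\xi)|\ge c_3\mathcal T/2\ge e^{-Cn^2}$. By (26), some word $q$ and some value of $\phi$ satisfy $|q-x^*-\xi+\phi|_\circ\le Cn^{-2}$.

Let $q^*$ be the word obtained for $\xi=0$. Subtracting, we find
$$|q-q^*-\xi+\phi'|_\circ\le Cn^{-2},$$
where $\phi'$ is supported on $[-L,0)$ and $|\phi'|=o(1)$.

### Step 5: duality

By the Riesz representation theorem, there is $e'$ supported on the negative indices, with $\sum_jj^2(e'_{-j})^2\le Cn^{-4}$, such that $q-q^*-\xi+\phi'+e'$ annihilates $\mathcal K$. Among sequences with finite $\|\cdot\|_*$, the space $\mathcal K$ is the common kernel of the $2n$ functionals $g\mapsto(Fg)_i$, $-n\le i<n$. So this vector is a linear combination of these functionals.

Reverse time by $i\mapsto n-1-i$. The functionals become $z^jF$, $0\le j<2n$, and $e=\phi'+e'$ becomes supported on $[n,\infty)$. Finally, $\|e\|_{(n)}\le|\phi'|+\|e'\|_1=o(1)$. This is (5) for large $n$. ∎
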